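\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\db}{\widehat{db}}
\newcommand{\lone}{\ell^{1}L^{\infty}}

\title[A short proof of the limiting absorption principle]
{A short proof of the limiting absorption principle
for the Helmholtz equation with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the limiting absorption principle of
  Cacciafesta, D'Ancona and Luc\`a for a Helmholtz equation with a
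  variable metric and singular electromagnetic potentials, outside a
  starshaped obstacle. The uniform resolvent estimate and the
  Sommerfeld condition both follow from one pointwise inequality,
  integrated against one family of bounded weights. Only first
  derivatives of the metric are used.

  The original statement needs corrections in its hypotheses on the
  electric potential. We make them, and show by counterexamples that
  they cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

On the complement $\Omega=\mathbb{R}^{n}\setminus\Sigma$ of a compact
obstacle, the equation
\begin{equation*}
  \Delta v+\lambda v=f,\qquad \lambda>0,
\end{equation*}
has many solutions, and there are two classical ways to single out the
outgoing one. One can impose the \emph{Sommerfeld radiation condition},
which asks that $\nabla v-i\sqrt{\lambda}\,\hx v$ be small at infinity,
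where $\hx=x/|x|$. Or one can replace $\lambda$ by $\lambda+i\epsilon$,
solve in $L^{2}$, and let $\epsilon\downarrow0$. The \emph{limiting
absorption principle} says that the limit exists and that the two
procedures agree.

For long range electromagnetic potentials the principle was proved by
Ikebe and Sait\=o \cite{IS}. The sharp function spaces are due to Agmon
and H\"ormander \cite{AH}, and their scale invariant version was treated
with multipliers by Perthame and Vega \cite{PV}. For the flat metric,
starshaped obstacles were considered in \cite{Mo} and singular
potentials in \cite{Zu}, \cite{BVZ}, \cite{DA}. Elementary commutator
proofs, with constants depending on the energy interval, are given in
\cite{ItS} and \cite{La}. Cacciafesta, D'Ancona and Luc\`a \cite{CDL},
building on \cite{CDL0}, allowed a variable metric, an obstacle and
singular potentials at the same time, with a constant depending only on
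the dimension. Their proof consists of two long multiplier arguments,
one for a smoothing estimate and one for a radiation estimate.

The purpose of this note is to obtain their theorem from a single
computation. Let $n\ge3$, let $\Sigma$ be compact (possibly empty) with
$C^{1}$ boundary, and let
\begin{equation}\label{eq:L}
  Lv=\nabla^{b}\cdot(a(x)\nabla^{b}v)-c(x)v,
  \qquad \nabla^{b}=\nabla+ib(x),
\end{equation}
where $a$ is a real symmetric matrix and $b,c$ are real. As in
\cite{CDL}, the standing assumptions are
\begin{equation}\label{eq:standing}
\begin{gathered}
  L \text{ is selfadjoint with domain }H^{2}(\Omega)\cap H^{1}_{0}(\Omega),\\
  a(x)x\cdot\nu(x)\le0\ \text{ on }\partial\Omega,
\end{gathered}
\end{equation}
where $\nu$ is the exterior normal to $\Omega$. Repeated indices are
summed, the dot product is bilinear, and we write
\begin{equation*}
  \partial_{a}=(a\hx)\cdot\nabla,\qquad
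  \db_{j}=(\partial_{j}b_{\ell}-\partial_{\ell}b_{j})(a\hx)_{\ell},
  \qquad u_{T}=u-(\hx\cdot u)\hx\quad(u\in\mathbb{C}^{n}).
\end{equation*}
Put $\Omega_{R}=\Omega\cap\{|x|<R\}$ and $S_{R}=\Omega\cap\{|x|=R\}$.
Local Sobolev spaces are understood up to the boundary, so that
$v\in H^{m}_{loc}(\Omega)$ means $v\in H^{m}(\Omega_{R})$ for all $R$.
We use the dyadic norms
$\|u\|_{\ell^{1}L^{p}}=\sum_{j\in\mathbb{Z}}
\|u\|_{L^{p}(\Omega\cap\{2^{j}\le|x|<2^{j+1}\})}$ and
\begin{equation*}
  \|v\|_{\dot X}^{2}=\sup_{R>0}\frac1{R^{2}}\int_{S_{R}}|v|^{2},\qquad
  \|v\|_{\dot Y}^{2}=\sup_{R>0}\frac1{R}\int_{\Omega_{R}}|v|^{2},\qquad
  \|f\|_{\dot Y^{*}}=\||x|^{\frac12}f\|_{\ell^{1}L^{2}}.
\end{equation*}
Finally, $a'$ and $b'$ stand for the first derivatives of $a$ and $b$.

\begin{theorem}[Limiting absorption principle]\label{the:main}
  Let $n\ge3$, $\delta\in(0,1)$, and assume \eqref{eq:L},
  \eqref{eq:standing}. There are constants $\overline\kappa(n)>0$ and
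  $\overline\sigma(n,\delta)>0$ with the following property. Suppose
  that for some $\kappa\in[0,\overline\kappa]$ and $K\ge0$:
  \begin{enumerate}[label=\textit{(\roman*)}]
    \item $\||a-I|+|x||a'|\|_{\lone}\le\kappa$.
    \item $b',b^{2}\in L^{n,\infty}$ and $b=b_{S}+b_{L}$, with
    \begin{equation*}
      |x|^{2}|\db_{S}|\le\kappa,\qquad \bra{x}^{1+\delta}|\db_{L}|\le K.
    \end{equation*}
    \item $c=c_{S}+c_{L}+c_{0}$, where $c_{S},c_{L}$ are locally
    Lipschitz on $\overline\Omega\setminus\{0\}$,
    $|x|^{2}c_{S}\in L^{\infty}$, and
    \begin{gather*}
      c_{S}\ge-\frac{\kappa}{|x|^{2}},\qquad
      \partial_{a}(|x|c_{S})\le\frac{\kappa}{|x|^{2}},\\
      \bra{x}^{\delta}\bigl(|c_{L}|+|x|(\partial_{a}c_{L})_{+}\bigr)\le K,
      \qquad \bra{x}^{1+\delta}|c_{0}|\le K.
    \end{gather*}
  \end{enumerate}
  Then for $\lambda>\overline\sigma\cdot(K+K^{2})$ and
  $f\in L^{2}\cap\dot Y^{*}$, the equation $(L+\lambda)v=f$ has exactly
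  one solution $v\in\dot Y\cap H^{2}_{loc}(\Omega)$ with
  $v|_{\partial\Omega}=0$ and
  \begin{equation}\label{eq:somm}
    \liminf_{R\to\infty}\int_{S_{R}}
    |\nabla^{b}v-i\sqrt\lambda\,\hx v|^{2}=0.
  \end{equation}
  For every sequence $\epsilon_{m}>0$ tending to $0$, the functions
  $(L+\lambda+i\epsilon_{m})^{-1}f$ converge to $v$ in
  $H^{1}_{loc}(\Omega)$. Moreover
  \begin{equation}\label{eq:smoo}
  \begin{split}
    \|v\|_{\dot X}+\lambda^{\frac12}\|v\|_{\dot Y}
    +\|\nabla^{b}v\|_{\dot Y}
    &+\||x|^{-\frac12}(a\nabla^{b}v)_{T}\|_{L^{2}}\\
    &+(n-3)\||x|^{-\frac32}v\|_{L^{2}}\le C(n)\|f\|_{\dot Y^{*}},
  \end{split}
  \end{equation}
  provided either $n\ge4$, or $n=3$ and
  \begin{equation}\label{eq:three}
    \bigl\||x|^{2}\bigl(|\db_{S}|+(c_{S})_{-}
    +(\partial_{a}(|x|c_{S}))_{+}\bigr)\bigr\|_{\lone}\le\kappa.
  \end{equation}
\end{theorem}

This is Theorem 1.1 of \cite{CDL}, with corrections. That theorem is
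false as printed, so it cannot be proved verbatim. (We refer throughout
to the text and numbering of the arXiv version.) Three of the
differences are misprints:
\begin{itemize}
  \item The potential must enter \eqref{eq:L} with a minus sign, as it
  does in the multiplier identities of \cite{CDL}; see
  Example~\ref{ex:three}.
  \item The tangential term in \eqref{eq:smoo} needs the weight
  $|x|^{-1/2}$, as in \cite[Lemma 2.10]{CDL}. Without it the estimate
  fails for $L=\Delta$ by scaling.
  \item The $\epsilon_{m}$ must be positive. Negative ones lead to the
  incoming solution, as one sees by conjugating the equation and
  changing $b$ into $-b$.
\end{itemize}
The other three concern the hypotheses on $c$.
\begin{enumerate}[label=(\alph*)]
  \item In \cite{CDL} the long range part is only required to satisfy
  $\bra{x}^{\delta}|c_{L}|\le K$. Under this condition any $\lambda>0$
  can be an eigenvalue (Example~\ref{ex:wvn}); a factor $|x|$ is lost in
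  the estimate of $I_{c_{4}}$ in the proof of \cite[Lemma 2.9]{CDL}.
  Condition \textit{(iii)} admits both of the usual remedies, a one
  sided bound on a derivative ($c_{L}$) or one more power of decay
  ($c_{0}$).
  \item For $n=3$, the summability \eqref{eq:three} is printed only for
  $\db_{S}$. The estimate \eqref{eq:smoo} needs it for $c_{S}$ too
  (Example~\ref{ex:three}).
  \item The condition on $c_{S}$ is printed with the radial derivative
  $\partial_{r}$ in place of $\partial_{a}$. The two agree when $a=I$,
  but in general \eqref{eq:smoo} fails under the printed condition
  (Example~\ref{ex:trap}). We do not decide whether the other
  conclusions survive under it. Our condition follows, up to a constant
  factor, from the printed one together with
  $|a-I||x|^{3}|\nabla c_{S}|\le\kappa$.
\end{enumerate}
The additional conditions in (b) and (c) are already part of Assumption
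(A$_{0}$) of \cite{CDL}, on which the proof given there rests.

In other respects Theorem~\ref{the:main} is stronger than the original.
Nothing is assumed on $a''$, $a'''$ or on the rate of decay of $a-I$
beyond \textit{(i)}, and for $n=3$ summability is needed only for
\eqref{eq:smoo}. The sources in \cite{CDL} satisfy
$\int|x|^{\delta}\bra{x}|f|^{2}<\infty$, hence lie in $\dot Y^{*}$ by
the Cauchy--Schwarz inequality. They are also implicitly in $L^{2}$,
since the approximating solutions belong to the domain of $L$.

The proof is organized as follows.
\begin{itemize}
  \item In Section~\ref{sec:est} we prove a pointwise inequality for
  $E=\nabla^{b}v-ik\hx v+\frac{n-1}{2|x|}\hx v$, where
  $k^{2}=\lambda+i\epsilon$, and integrate it against the weights
  \begin{equation}\label{eq:chi}
    \chi_{R}(x)=\min\{|x|/R,\,1\}^{1/2}.
  \end{equation}
  The supremum over $R$ gives the smoothing estimate. Since
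  $\chi_{R}\to0$ pointwise as $R\to\infty$, the same inequality gives
  the radiation condition by dominated convergence. No separate
  radiation estimate is needed.
  \item In Section~\ref{sec:proof} we deduce Theorem~\ref{the:main} by
  compactness.
  \item Section~\ref{sec:ex} contains the counterexamples, which play no
  part in the proof.
\end{itemize}

The multiplier is classical. It goes back to Morawetz and Ludwig
\cite{ML}, and for $a=I$ the field $E$ and identity \eqref{eq:id} below
are essentially those of \cite{IS}. The closest earlier arguments are
those of Mochizuki \cite{Mo} and of Barcel\'o, Vega and Zubeldia
\cite{BVZ}, who combine identities of this kind with Hardy inequalities
to get uniform resolvent estimates for the flat metric. Taking a
supremum over a family of weights comes from \cite{PV}, and the vector
field $a\hx$ from \cite{CDL0}. Radiation conditions in averaged form,
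for sources in the Agmon--H\"ormander space, appear in \cite{AH},
\cite{ItS} and \cite{La}. What we add is the use of the one family
\eqref{eq:chi} for both estimates, and a treatment of the metric that
never differentiates it twice.

\begin{remark}[Coulomb potential]
  The potentials $c=Z|x|^{-s}$ with $0<s<2$ and $Z\in\mathbb{R}$ satisfy
  \textit{(iii)} with $\delta\le s$ and contribute as little as we wish
  to \eqref{eq:three}. It suffices to let $c_{S}$ be a smooth cutoff of
  $c$ to a small ball, and $c_{L}=c-c_{S}$. For $s=2$ and
  $Z\ge-\overline\kappa/2$, condition \textit{(iii)} holds with
  $c=c_{S}$ and $K=0$.
\end{remark}

\section{The smoothing and radiation estimate}\label{sec:est}

In this section $\lambda>0$ and $0\le\epsilon\le\lambda$. The letter $C$
and the constants implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ depend
only on $n$. We set
\begin{equation*}
  r=|x|,\qquad \Lambda=\sqrt\lambda+\frac1r,\qquad
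  \mu=\frac{(n-1)(n-3)}4,\qquad \nabla^{b}_{S}=\nabla^{b}-ik\hx,
\end{equation*}
where $k^{2}=\lambda+i\epsilon$ and $\Re k>0$. All the perturbations will
be measured by a single function $\omega$.

\medskip
\textsc{Assumption (A)}. Conditions \eqref{eq:L}, \eqref{eq:standing}
hold and $b',b^{2}\in L^{n,\infty}$. We have $c=c_{1}+c_{2}$, where
$c_{1}$ is locally Lipschitz on $\overline\Omega\setminus\{0\}$ and
$c_{1}/\Lambda^{2}$ is bounded. For a constant $\eta$ and a function
$0\le\omega(x)\le\eta$,
\begin{gather*}
  |a-I|+r|a'|\le\omega,\qquad r|c_{2}|\le\omega\Lambda,\qquad
  r|\db|\le\omega\Lambda+\frac{\eta\mu}{r},\\
  (c_{1})_{-}+(\partial_{a}(rc_{1}))_{+}
  \le\omega\Lambda^{2}+\frac{\eta\mu}{r^{2}}.
\end{gather*}

\begin{theorem}[Smoothing and radiation estimate]\label{the:est}
  Assume \textup{(A)} and $\|\omega\|_{\lone}\le\eta$, with $\eta$ small
  enough depending on $n$. Let $v\in\dot Y\cap H^{2}_{loc}(\Omega)$
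  vanish on $\partial\Omega$, and suppose that
  \begin{equation}\label{eq:hyp}
    f:=(L+\lambda+i\epsilon)v\in\dot Y^{*},\qquad
    \liminf_{R\to\infty}\int_{S_{R}}|\nabla^{b}_{S}v|^{2}=0.
  \end{equation}
  Then \eqref{eq:smoo} holds, and for all $R>0$
  \begin{equation}\label{eq:rad}
    \frac1R\int_{\Omega_{R}}|\nabla^{b}_{S}v|^{2}\lesssim
    \|\chi_{R}f\|_{\dot Y^{*}}\|f\|_{\dot Y^{*}}
    +\|\chi_{R}\omega\|_{\lone}\|f\|_{\dot Y^{*}}^{2}.
  \end{equation}
\end{theorem}

In the rest of the section $v$ and $f$ are as in the theorem, and (A)
holds with $\eta$ small. The summability of $\omega$ is used only in
Section~\ref{sub:concl}.

\subsection{Notations}

Note that $\sqrt\lambda\le\Re k\le2\sqrt\lambda$ and
$0\le\Im k\le\epsilon/\sqrt\lambda\le\sqrt\lambda$. Let
\begin{equation*}
  q=ik-\frac{n-1}{2r},\qquad p=-2\Re q=2\Im k+\frac{n-1}{r},\qquad
  P=\nabla^{b}-q\hx.
\end{equation*}
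Since $b$ is real and $q\hx$ is a gradient, we have the rules
\begin{gather}
  \partial_{j}(u_{1}\overline{u_{2}})=
  (P_{j}u_{1})\overline{u_{2}}+u_{1}\overline{P_{j}u_{2}}
  -p\,\hx_{j}u_{1}\overline{u_{2}},\label{eq:leib}\\
  P_{j}P_{\ell}-P_{\ell}P_{j}=i(\partial_{j}b_{\ell}-\partial_{\ell}b_{j}).
  \label{eq:comm}
\end{gather}
We write $V=a\hx$, so that $\partial_{a}=V\cdot\nabla$, and
$\ha=V\cdot\hx$. Further, we put
\begin{gather*}
  E=Pv=\nabla^{b}_{S}v+\frac{n-1}{2r}\hx v,\qquad
  w=V\cdot E,\qquad e=aE\cdot\overline E,\\
  h=|E|^{2}+\Lambda^{2}|v|^{2}\simeq|\nabla^{b}v|^{2}+\Lambda^{2}|v|^{2},
  \qquad \tau=|E_{T}|^{2}+\frac{\mu}{r^{2}}|v|^{2}.
\end{gather*}
The radial derivative of the weight \eqref{eq:chi} is
$\chi_{R}'=\frac12(rR)^{-1/2}\one{r<R}$. It is at least $1/(2R)$ on
$\Omega_{R}$, and $\int_{0}^{R}\chi_{R}'\,dr=1$. Integrals with no domain
indicated are over $\Omega$.

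\begin{remark}[Regularity and boundary terms]\label{rem:reg}
  By the embedding $H^{1}\subset L^{\frac{2n}{n-2},2}$ and H\"older's
  inequality in Lorentz spaces, multiplication by $b'$, $b^{2}$ and $b$
  is bounded from $H^{1}$ to $L^{2}$. Hence
  $\nabla^{b}v\in H^{1}_{loc}(\Omega)$. On $\partial\Omega$ the traces of
  $v$, of its tangential derivatives and of $bv$ vanish, so
  $E=(\nu\cdot\nabla v)\nu$ there.

  By Sobolev embedding, $\nabla^{b}v\in L^{\frac{2n}{n-2}}_{loc}$ and
  $v\in L^{\frac{2n}{n-3}}_{loc}$ (with $L^{\infty}_{loc}$ if $n=3$).
  H\"older's inequality then shows that $R^{-1}\int_{\Omega_{R}}h$ is
  bounded as $R\to0$. Summing over dyadic shells, so is
  $\int\chi_{R}'h$. In particular $r^{-1/2}h$ is integrable near $0$.

  We shall apply the divergence theorem to three vector fields. Each is
  locally $W^{1,1}$ on $\overline\Omega\setminus\{0\}$ and is bounded by
  a multiple of $r^{1/2}h$ near $0$. A cutoff removing the ball of radius
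  $s$ therefore produces an error bounded by a multiple of
  $\int_{\Omega_{2s}}r^{-1/2}h$, which tends to $0$ with $s$. So the
  origin gives no contribution.
\end{remark}

\subsection{Preliminary estimates}

We first show that $E$ controls $v$.

\begin{lemma}\label{lem:pre}
  For almost every $R>0$,
  \begin{gather}
    \lambda\int_{S_{R}}|v|^{2}+\epsilon\sqrt\lambda\int_{\Omega_{R}}|v|^{2}
    \lesssim\int_{S_{R}}|\nabla^{b}_{S}v|^{2}
    +\sqrt\lambda\int_{\Omega_{R}}|fv|,\label{eq:flux}
  \end{gather}
  and for every $R>0$,
  \begin{gather}
    \frac1{R^{2}}\int_{S_{R}}|v|^{2}+\int\chi_{R}'\frac{|v|^{2}}{r^{2}}
    \le2\int\chi_{R}'|E|^{2},\label{eq:hardy}\\
    \int\chi_{R}'h\lesssim\int\chi_{R}'|E|^{2}
    +\sqrt\lambda\int_{\Omega_{R}}|fv|.\label{eq:h}
  \end{gather}
\end{lemma}

\begin{proof}
  The equation gives
  $\nabla\cdot\Im(\overline v\,a\nabla^{b}v)
  =\Im(f\overline v)-\epsilon|v|^{2}$. Integrating on $\Omega_{R}$ and
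  writing $V\cdot\nabla^{b}v=ik\ha v+V\cdot\nabla^{b}_{S}v$, we get
  \begin{equation*}
    \Re k\int_{S_{R}}\ha|v|^{2}+\epsilon\int_{\Omega_{R}}|v|^{2}
    =\Im\int_{\Omega_{R}}f\overline v
    -\Im\int_{S_{R}}\overline v\,V\cdot\nabla^{b}_{S}v.
  \end{equation*}
  Multiply by $\sqrt\lambda$ and apply the Cauchy--Schwarz inequality to
  the last term. This proves \eqref{eq:flux}. Next, by \eqref{eq:leib},
  \begin{equation*}
    \nabla\cdot\frac{\hx|v|^{2}}{r^{3/2}}
    =\frac{2\Re(\overline v\,\hx\cdot E)-2\Im k\,|v|^{2}}{r^{3/2}}
    -\frac{3|v|^{2}}{2r^{5/2}}
    \le\frac{|E|^{2}}{r^{1/2}}-\frac{|v|^{2}}{2r^{5/2}}.
  \end{equation*}
  Integrating on $\Omega_{R}$ and dividing by $R^{1/2}$ gives
  \eqref{eq:hardy}. Finally, average \eqref{eq:flux} over the radii in
  $(0,R)$ with the density $\chi_{R}'$. Since
  $|\nabla^{b}_{S}v|\lesssim|E|+|v|/r$, the result and \eqref{eq:hardy}
  give \eqref{eq:h}.
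\end{proof}

\subsection{The basic inequality}

We collect the terms which are not of short range in the real potential
\begin{equation*}
  W=c_{1}+\frac{\mu}{r^{2}}+\lambda(\ha-1).
\end{equation*}
Since $|\ha-1|\le\omega$, $r|\nabla\ha|\lesssim\omega$ and
$\partial_{a}(\mu/r)=-\ha\mu/r^{2}$, Assumption (A) implies
\begin{equation}\label{eq:W}
  W\ge\frac{\mu}{2r^{2}}-2\omega\Lambda^{2},\qquad
  \partial_{a}(rW)\le C\omega\Lambda^{2}.
\end{equation}
Define the vector field
\begin{equation*}
  G=2\Re(\overline w\,aE)-(e+W|v|^{2})V.
\end{equation*}

\begin{lemma}\label{lem:basic}
  Let $\chi=\chi_{R}$. Then, almost everywhere in $\Omega$,
  \begin{equation}\label{eq:basic}
    \nabla\cdot(\chi G)\ge\chi'|E|^{2}+\frac{\chi\tau}{10r}
    -C\chi\Bigl(|f||E|+\frac\omega rh
    +\omega\epsilon\sqrt\lambda\,|v|^{2}\Bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  \emph{The equation.} By the first bound in (A),
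  \begin{equation}\label{eq:V}
    \partial_{j}V_{\ell}=\frac{\delta_{j\ell}-\hx_{j}\hx_{\ell}}r
    +O\Bigl(\frac\omega r\Bigr),\qquad
    p\ha-\nabla\cdot V=2\ha\Im k+O\Bigl(\frac\omega r\Bigr).
  \end{equation}
  Substituting $\nabla^{b}=P+q\hx$ in $(L+k^{2})v=f$ gives
  \begin{equation*}
    P\cdot(aE)+2qw+\bigl[\nabla\cdot(qV)+q^{2}\ha+k^{2}-c\bigr]v=f.
  \end{equation*}
  We have $q'+\frac{n-1}rq+q^{2}=-k^{2}-\mu r^{-2}$ and
  $|q|\lesssim\Lambda$, so the bracket equals
  $-W-i\epsilon(\ha-1)+O(\omega\Lambda/r)$. Thus
  \begin{equation}\label{eq:eqn}
    P\cdot(aE)=Wv-2qw+g,\qquad
    |g|\le|f|+\epsilon\omega|v|+C\frac\omega r\Lambda|v|.
  \end{equation}

  \emph{The identity.} From \eqref{eq:leib} and \eqref{eq:comm} we have
  \begin{align*}
    \nabla\cdot(\overline w\,aE)&=\overline w\,P\cdot(aE)
      +aE\cdot\overline{Pw}-p|w|^{2},\\
    P_{j}w&=(\partial_{j}V_{\ell})E_{\ell}+V_{\ell}P_{\ell}E_{j}
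      +i\,\db_{j}v,\\
    \partial_{a}e&=(\partial_{a}a)E\cdot\overline E
      +2\Re\bigl(aE\cdot\overline{V_{\ell}P_{\ell}E}\bigr)-p\ha e,\\
    \partial_{a}|v|^{2}&=2\Re(\overline wv)-p\ha|v|^{2}.
  \end{align*}
  Insert these and \eqref{eq:eqn} in $\nabla\cdot G$. The terms
  containing $V_{\ell}P_{\ell}E$ cancel, and so do the multiples of
  $|w|^{2}$ and of $W\Re(\overline wv)$. What remains is
  \begin{equation}\label{eq:id}
  \begin{split}
    \nabla\cdot G={}&
    2\Re\bigl[(aE)_{j}(\partial_{j}V_{\ell})\overline{E_{\ell}}\bigr]
    -(\partial_{a}a)E\cdot\overline E
    +(p\ha-\nabla\cdot V)(e+W|v|^{2})\\
    &-(\partial_{a}W)|v|^{2}
    +2\Im(\overline v\,aE\cdot\db)+2\Re(\overline wg).
  \end{split}
  \end{equation}
  Moreover
  \begin{equation}\label{eq:Gr}
    \hx\cdot G=2|w|^{2}-\ha e-\ha W|v|^{2}
    =|E|^{2}-2|E_{T}|^{2}-\ha W|v|^{2}+O(\omega|E|^{2}).
  \end{equation}
  Using \eqref{eq:V}, the identity
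  $r\partial_{a}W=\partial_{a}(rW)-\ha W$, and $0\le\chi'\le\chi/(2r)$,
  we obtain
  \begin{equation}\label{eq:sum}
  \begin{split}
    \nabla\cdot(\chi G)={}&\chi'|E|^{2}
    +2\Bigl(\frac\chi r-\chi'\Bigr)|E_{T}|^{2}
    +\Bigl(\theta W-\frac\chi r\partial_{a}(rW)\Bigr)|v|^{2}\\
    &+2\chi\Bigl(\ha e\Im k+\Re(\overline wg)
    +\Im(\overline v\,aE\cdot\db)\Bigr)
    +O\Bigl(\frac{\chi\omega}r|E|^{2}\Bigr),
  \end{split}
  \end{equation}
  where $\theta=\ha(\chi/r-\chi')+\chi(p\ha-\nabla\cdot V)$ satisfies
  $\frac{\chi}{4r}\le\theta\lesssim\chi(\frac1r+\Im k)$.

  \emph{The lower bound.} The second term in \eqref{eq:sum} is at least
  $\chi|E_{T}|^{2}/r$. By \eqref{eq:W} and
  $\Lambda^{2}\Im k\lesssim\epsilon\sqrt\lambda+\Lambda^{2}/r$, the third
  is at least
  \begin{equation*}
    \frac{\chi}{8r}\,\frac{\mu|v|^{2}}{r^{2}}
    -C\chi\Bigl(\frac\omega rh+\omega\epsilon\sqrt\lambda\,|v|^{2}\Bigr).
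  \end{equation*}
  Since $|w|^{2}\le\ha e$ and $\epsilon=2\Re k\Im k$, we have
  $2\epsilon\omega|w||v|\le2\ha e\Im k+\omega^{2}\epsilon\Re k\,|v|^{2}$.
  Hence \eqref{eq:eqn} gives
  \begin{equation*}
    2\ha e\Im k+2\Re(\overline wg)\ge
    -C\Bigl(|f||E|+\frac\omega rh+\omega\epsilon\sqrt\lambda\,|v|^{2}\Bigr).
  \end{equation*}
  Finally $V\cdot\db=0$ by antisymmetry, so $aE\cdot\db=aE_{T}\cdot\db$
  and
  \begin{equation*}
    |\overline v\,aE\cdot\db|\lesssim
    |v||E_{T}|\Bigl(\frac{\omega\Lambda}r+\frac{\eta\mu}{r^{2}}\Bigr)
    \lesssim\frac\omega rh+\frac\eta r\tau.
  \end{equation*}
  For $\eta$ small, these bounds add up to \eqref{eq:basic}.
\end{proof}

\subsection{Conclusion of the proof}\label{sub:concl}

Put $F=\|f\|_{\dot Y^{*}}$. Choose a sequence of radii $\rho\to\infty$
along which $\int_{S_{\rho}}|\nabla^{b}_{S}v|^{2}\to0$. This integral is
continuous in $\rho$ for large $\rho$, so the sequence may avoid any null
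set of radii. Since $fv\in L^{1}$, \eqref{eq:flux} shows that
$\int_{S_{\rho}}|v|^{2}$ stays bounded along the sequence. Since
$\omega\to0$ at infinity, it follows that
\begin{equation*}
  \beta(\rho):=\int_{S_{\rho}}
  \Bigl(|\nabla^{b}_{S}v|^{2}+(r^{-2}+\lambda\omega)|v|^{2}\Bigr)\to0.
\end{equation*}
Fix one of these radii, so large that $\Sigma\subset\{r<\rho\}$, and let
\begin{equation*}
  N^{2}=\sup_{0<R\le\rho}\int\chi_{R}'h.
\end{equation*}
This is finite by Remark~\ref{rem:reg}. For $R\le\rho$ we have
$\int_{\Omega_{R}}h\le2RN^{2}$, so summing over dyadic shells gives, for
any function $u$,
\begin{equation}\label{eq:dyad}
  \int_{\Omega_{\rho}}|u|h^{\frac12}\lesssim\|u\|_{\dot Y^{*}}N,\qquad
  \int_{\Omega_{\rho}}\frac{|u|}rh\lesssim\|u\|_{\lone}N^{2}.
\end{equation}
In particular $\sqrt\lambda\int_{\Omega_{\rho}}|fv|\lesssim FN$, and then
$\epsilon\sqrt\lambda\int_{\Omega_{\rho}}|v|^{2}\lesssim FN+\beta(\rho)$
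by \eqref{eq:flux}.

Now integrate \eqref{eq:basic} on $\Omega_{\rho}$. On $\partial\Omega$ we
have, by Remark~\ref{rem:reg} and \eqref{eq:standing},
\begin{equation*}
  G\cdot\nu=|\nu\cdot\nabla v|^{2}(a\nu\cdot\nu)(a\hx\cdot\nu)\le0.
\end{equation*}
On $S_{\rho}$ we have $\int_{S_{\rho}}\chi_{R}\,\hx\cdot G\le C\beta(\rho)$
by \eqref{eq:Gr} and \eqref{eq:W}. Therefore, for $R\le\rho$,
\begin{equation}\label{eq:master}
  \int\chi_{R}'|E|^{2}+\int_{\Omega_{\rho}}\frac{\chi_{R}\tau}r
  \lesssim\|\chi_{R}f\|_{\dot Y^{*}}N
  +\|\chi_{R}\omega\|_{\lone}(N^{2}+FN)+\beta(\rho).
\end{equation}

We use this inequality three times. First take the supremum over $R$. By
\eqref{eq:h} we get $N^{2}\lesssim FN+\eta N^{2}+\beta(\rho)$, hence
$N^{2}\lesssim F^{2}+\beta(\rho)$ if $\eta$ is small. Letting
$\rho\to\infty$ we conclude that
\begin{equation*}
  \|h^{\frac12}\|_{\dot Y}^{2}\le2\sup_{R>0}\int\chi_{R}'h\lesssim F^{2}.
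\end{equation*}
Together with \eqref{eq:hardy}, this bounds the first three terms of
\eqref{eq:smoo}.

Next, insert $N\lesssim F$ in \eqref{eq:master} and let $\rho\to\infty$
with $R$ fixed. This gives \eqref{eq:rad}, because
$R^{-1}\int_{\Omega_{R}}|\nabla^{b}_{S}v|^{2}\lesssim\int\chi_{R}'|E|^{2}$
by \eqref{eq:hardy}.

Finally, let $\rho\to\infty$ and then $R\to0$. Since $\chi_{R}\uparrow1$,
we get $\int\tau/r\lesssim F^{2}$. This bounds the last two terms of
\eqref{eq:smoo}: indeed $(n-3)^{2}\le4\mu$, while
$|(a\nabla^{b}v)_{T}|\le|E_{T}|+\omega|\nabla^{b}v|$ and
$\int\omega h/r\lesssim F^{2}$. The proof of Theorem~\ref{the:est} is
complete.

\begin{remark}[Summability at infinity only]\label{rem:R0}
  This variant is needed only when $n=3$ and \eqref{eq:three} fails.
  Suppose we know only that $\|\one{r\ge R_{0}}\omega\|_{\lone}\le\eta$
  for some $R_{0}>0$, and that $f\in L^{2}\cap\dot Y^{*}$. Put
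  $F=\|f\|_{\dot Y^{*}}+R_{0}^{1/2}\|f\|_{L^{2}}$, and use only radii
  $R\ge R_{0}$, also in the definition of $N$. Then \eqref{eq:dyad}
  remains true for $u$ supported in $\{r\ge R_{0}\}$. On $\Omega_{R_{0}}$
  we use instead
  \begin{equation*}
    \int_{\Omega_{R_{0}}}h\le2R_{0}N^{2},\qquad
    \chi_{R}\le\Bigl(\frac{R_{0}}R\Bigr)^{\frac12},\qquad
    \frac{\chi_{R}}r=2\Bigl(\frac{R_{0}}R\Bigr)^{\frac12}\chi_{R_{0}}'.
  \end{equation*}
  Thus $\sqrt\lambda\int_{\Omega_{\rho}}|fv|\lesssim FN$ as before, and
  \eqref{eq:master} holds with the additional term
  $(R_{0}/R)^{1/2}(FN+\eta N^{2})$ on the right. Also
  $\|\chi_{R}\omega\|_{\lone}\lesssim\eta$, since $\chi_{R}$ decays
  geometrically on the inner shells. The first two uses of
  \eqref{eq:master} now give, for $R\ge R_{0}$,
  \begin{gather*}
    \frac1R\int_{\Omega_{R}}h\lesssim F^{2},\\
    \frac1R\int_{\Omega_{R}}|\nabla^{b}_{S}v|^{2}\lesssim
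    \|\chi_{R}f\|_{\dot Y^{*}}F
    +\Bigl(\|\chi_{R}\omega\|_{\lone}+(R_{0}/R)^{\frac12}\Bigr)F^{2}.
  \end{gather*}
\end{remark}

\section{Proof of Theorem \ref{the:main}}\label{sec:proof}

We first check Assumption (A). Let
$\gamma=\min\{r,1\}\bra{x}^{-\delta}\in\lone$ and take
$\overline\sigma\ge1$. Then
$K\le\overline\sigma^{-1/2}\min\{\sqrt\lambda,\lambda\}$, and since
$\sqrt\lambda\le\Lambda$ and $\sqrt\lambda\le r\Lambda^{2}$,
\begin{equation*}
  Kr\bra{x}^{-1-\delta}\le\overline\sigma^{-1/2}\gamma\Lambda,\qquad
  K\bra{x}^{-\delta}\le\overline\sigma^{-1/2}\gamma\Lambda^{2}.
\end{equation*}
Also $(c_{L})_{-}+(\partial_{a}(rc_{L}))_{+}\le3K\bra{x}^{-\delta}$. So
we take $c_{1}=c_{S}+c_{L}$, $c_{2}=c_{0}$ and
\begin{equation*}
  \omega=|a-I|+r|a'|+3\overline\sigma^{-1/2}\gamma+\omega_{S},
\end{equation*}
where $\omega_{S}$ is chosen as follows.
\begin{itemize}
  \item If $n\ge4$, then $\omega_{S}=0$. Here $\mu\ge3/4$, and the terms
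  with $\eta\mu$ in (A) account for $b_{S}$ and $c_{S}$ once
  $3\kappa\le\eta$.
  \item If $n=3$ and \eqref{eq:three} holds, then $\omega_{S}$ is the
  function inside the norm in \eqref{eq:three}.
  \item Otherwise $\omega_{S}=2\kappa/(1+r\sqrt\lambda)$, and we put
  $R_{0}=\lambda^{-1/2}$.
\end{itemize}
For $\overline\kappa(n)$ small and $\overline\sigma(n,\delta)$ large,
Theorem~\ref{the:est} applies in the first two cases and
Remark~\ref{rem:R0} in the third. In every case, the solutions
$v\in\dot Y\cap H^{2}_{loc}(\Omega)$ of \eqref{eq:hyp} which vanish on
$\partial\Omega$ satisfy, for large $R$,
\begin{equation}\label{eq:unif}
  \frac1R\int_{\Omega_{R}}h\lesssim F^{2},\qquad
  \frac1R\int_{\Omega_{R}}|\nabla^{b}_{S}v|^{2}\le\Theta(R).
\end{equation}
Here $F$ and $\Theta$ do not depend on $v$ or on
$\epsilon\in[0,\lambda]$, and $F=0$ if $f=0$. Moreover $\Theta(R)\to0$ as
$R\to\infty$, by dominated convergence in the dyadic sums.

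\emph{Existence.} Let $v_{m}=(L+\lambda+i\epsilon_{m})^{-1}f$, where we
may assume $0<\epsilon_{m}\le\lambda$. Since $v_{m}$ and
$\nabla^{b}v_{m}$ are in $L^{2}$, we have $v_{m}\in\dot Y$ (see
Remark~\ref{rem:reg}) and \eqref{eq:hyp} holds. So \eqref{eq:unif}
applies to $v_{m}$. If $\zeta\in C_{c}^{\infty}(\mathbb{R}^{n})$ equals
$1$ on a large ball, it follows that $\zeta v_{m}$ and
\begin{equation*}
  L(\zeta v_{m})=\zeta\bigl(f-(\lambda+i\epsilon_{m})v_{m}\bigr)
  +2a\nabla\zeta\cdot\nabla^{b}v_{m}+(\nabla\cdot a\nabla\zeta)v_{m}
\end{equation*}
are bounded in $L^{2}$. By \eqref{eq:standing} and the closed graph
theorem, the graph norm of $L$ is equivalent to the $H^{2}$ norm. Hence
$v_{m}$ is bounded in $H^{2}_{loc}(\Omega)$, and a subsequence converges
weakly in $H^{2}_{loc}(\Omega)$ and strongly in $H^{1}_{loc}(\Omega)$.
The limit $v$ vanishes on $\partial\Omega$, solves $(L+\lambda)v=f$, and
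inherits \eqref{eq:unif} with $\epsilon=0$. Thus $v\in\dot Y$ and
\begin{equation}\label{eq:avg}
  \lim_{R\to\infty}\frac1R\int_{\Omega_{R}}
  |\nabla^{b}v-i\sqrt\lambda\,\hx v|^{2}=0,
\end{equation}
which implies \eqref{eq:somm}. If $n\ge4$ or \eqref{eq:three} holds,
Theorem~\ref{the:est} applied to $v$ gives \eqref{eq:smoo}.

\emph{Uniqueness and convergence.} Condition \eqref{eq:somm} involves a
lower limit, so it does not obviously pass to the difference of two
solutions. However, by \eqref{eq:unif} with $\epsilon=0$, every solution
in the class of the theorem satisfies the linear condition
\eqref{eq:avg}. The difference of two solutions therefore satisfies
\eqref{eq:avg}, hence \eqref{eq:somm}, and it vanishes by \eqref{eq:unif}
with $f=0$. Consequently every subsequence of $v_{m}$ has a further
subsequence converging in $H^{1}_{loc}(\Omega)$ to the same $v$, and the
whole sequence converges. \qed

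\section{Counterexamples}\label{sec:ex}

Each example below satisfies \eqref{eq:standing} and the hypotheses
printed in \cite[Theorem 1.1]{CDL}, with $b=0$. In the last two we
exhibit a compactly supported $v\in H^{2}\cap H^{1}_{0}$. Such a function
satisfies \eqref{eq:somm}, so the printed theorem would assert
\eqref{eq:smoo} for $v$ and $f=(L+\lambda)v$.

\begin{example}[Oscillating long range potentials]\label{ex:wvn}
  This is a variant of the construction of von Neumann and Wigner
  \cite{NW}. Let $\lambda=k^{2}>0$ and $K>0$ be arbitrary. Take $a=I$ and
  $\Omega=\{r>\rho\}$, with $\rho\ge1$ and $\sin k\rho=0$. Put
  \begin{equation*}
    v=r^{-\frac{n-1}2}e^{-\phi(r)}\sin kr,\qquad
    \phi'(r)=s\,r^{-\delta}\sin^{2}kr,\qquad s>0.
  \end{equation*}
  Then $\Delta v-c_{L}v+\lambda v=0$ with
  \begin{equation*}
    c_{L}=(\phi')^{2}-\phi''-2ks\,r^{-\delta}\sin kr\cos kr-\mu r^{-2}.
  \end{equation*}
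  For $s$ small and $\rho$ large, $\bra{x}^{\delta}|c_{L}|\le K$. Since
  $\phi$ grows like $r^{1-\delta}$, the function $v$ is in
  $\dot Y\cap H^{2}\cap H^{1}_{0}$ and satisfies \eqref{eq:somm}. So
  uniqueness fails.
\end{example}

\begin{example}[Inverse square potentials for $n=3$]\label{ex:three}
  Let $a=I$, $\Omega=\{r>\rho\}\subset\mathbb{R}^{3}$ and
  $c=c_{S}=-\kappa r^{-2}$, where $\kappa=\alpha(1-\alpha)$ and
  $\alpha\in(0,\frac12)$ is as small as we like. Both $r^{-\alpha}$ and
  $r^{\alpha-1}$ are annihilated by $L$. For a fixed cutoff $\zeta$ equal
  to $1$ near $0$, let
  \begin{equation*}
    v=\zeta\cdot(r^{-\alpha}-\rho^{1-2\alpha}r^{\alpha-1}).
  \end{equation*}
  As $\rho\to0$, $(L+\lambda)v$ stays bounded in $\dot Y^{*}$. On the
  other hand, the sphere $r=2\rho$ shows that $\|v\|_{\dot X}$ is at
  least a positive multiple of $\rho^{-\alpha}$. So \eqref{eq:smoo}
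  fails. With the printed sign of $c$ in \eqref{eq:L}, the same operator
  arises from $c_{S}=\kappa r^{-2}$, which even satisfies
  \eqref{eq:three}.
\end{example}

\begin{example}[Trapping between the potential and the obstacle]
  \label{ex:trap}
  Start from a smooth obstacle containing a neighbourhood of $0$, with
  $x\cdot\nu\le0$ on $\partial\Omega$ and equality at some point. Extend
  $\nu$ to a field in $C_{c}^{\infty}(\mathbb{R}^{n}\setminus\{0\})$ and
  let $a=I-s(x\otimes\nu+\nu\otimes x)$, with $s>0$ small. Then
  $ax\cdot\nu<0$ on $\partial\Omega$. Keeping $a$ fixed, translate the
  obstacle slightly along the normal at the point of equality. The strict
  inequality persists, but now $x_{0}\cdot\nu(x_{0})>0$ at some
  $x_{0}\in\partial\Omega$.

  In a small ball $B$ around $x_{0}$ we then have
  $\Omega=\{r<\varrho(\hx)\}$ with $\varrho$ smooth. Let
  $U=m(\hx)r^{-2}$, where $m\ge0$ is smooth on the sphere and equals
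  $\varrho^{2}(1+|\hx-\hx_{0}|^{2})$ on $\overline B$. Then $U\ge1$ on
  $\overline{\Omega\cap B}$, with equality only at $x_{0}$. For every
  $t$, the potential $c=c_{S}=t^{2}U$ is nonnegative and satisfies
  $\partial_{r}(rc_{S})\le0$.

  Let $u$ be the normalized Dirichlet ground state of $-L$ on
  $\Omega\cap B$, and $\lambda$ its eigenvalue. By the variational
  principle $\lambda=t^{2}(1+o(1))$ as $t\to\infty$, that is,
  \begin{equation*}
    \int a\nabla u\cdot\nabla u+t^{2}\int(U-1)u^{2}=o(t^{2}).
  \end{equation*}
  Hence $\|\nabla u\|_{L^{2}}=o(t)$, and $u^{2}$ concentrates at $x_{0}$.
  Let $v=\zeta u$, with $\zeta\in C_{c}^{\infty}(B)$ equal to $1$ near
  $x_{0}$. Then $\|(L+\lambda)v\|_{L^{2}}=o(t)$, while
  $\lambda^{1/2}\|v\|_{L^{2}}\sim t$. Since $B$ is fixed and away from
  the origin, \eqref{eq:smoo} fails for large $t$.
\end{example}

\end{document}
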